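\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\title{The energy of a deterministic Loewner chain:\\ Reversibility via Hadamard's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

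\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wang's theorem that the Loewner energy of a simple chord does not depend on its orientation. Hadamard's formula for the Green's function provides a norm on functions off the chord which is the same for both orientations. We bound the norm of a single harmonic function from above by the energy of the chord, and from below by the energy of its time-reversal. Beyond Loewner's equation, only classical facts about conformal maps and Hilbert spaces are used.

\medskip
\noindent\textbf{Keywords.} Loewner differential equation, Loewner energy, reversibility, Hadamard's formula, winding function.
\end{abstract}

\section{Introduction}

Loewner's method describes a planar slit by one real function of time. Call \emph{chord} a simple curve $\g$ that starts at $0$, then stays in the upper half-plane $\HH$, and tends to $\infty$. It can be parameterized by $t\in[0,T)$, with $T\le\infty$, so that a conformal map $g_t$ from $\HH\setminus\g[0,t]$ onto $\HH$ has the expansion $z+2t/z+o(1/z)$ at infinity. The \emph{driving function} of $\g$ is $W_t=g_t(\g_t)$. The \emph{Loewner energy}, introduced by Friz and Shekhar \cite{FS} and by Wang \cite{W1}, is
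\[
I(\g):=\frac12\int_0^T\dot W_t^2\dd t
\]
if $W$ is locally absolutely continuous, and $I(\g):=\infty$ otherwise. (When $T<\infty$, the function $W$ is unbounded by \cite[Lemma~4.13]{Lawler}, and the energy is infinite. This case will need no separate treatment.)

Dilations do not change $I$. Given a simply connected domain $D$ with distinct prime ends $a$ and $b$, one may therefore set $I_{D,a,b}(\eta):=I(\psi(\eta))$ for a simple curve $\eta$ from $a$ to $b$ in $D$, where $\psi$ is any conformal map from $(D,a,b)$ to $(\HH,0,\infty)$. The purpose of this paper is to give a simple proof of the following theorem of Wang \cite{W1}.

\begin{mainthm}\label{main}
Let $\eta$ be any simple curve from $a$ to $b$ in $D$, and let $\hat\eta$ be the same curve traversed from $b$ to $a$. Then $I_{D,a,b}(\eta)=I_{D,b,a}(\hat\eta)$ in $[0,\infty]$.
\end{mainthm}

Write $\iota(z)=-1/z$, and for a chord $\g$ let $\hat\g$ be the chord obtained by running $\iota(\g)$ backwards. Since $\iota\circ\psi$ maps $(D,b,a)$ to $(\HH,0,\infty)$, the theorem says that $I(\hat\g)=I(\g)$ for every chord.

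The original proof in \cite{W1} combines Zhan's theorem on the reversibility of SLE \cite{Zhan} with large deviations and with compactness of quasiconformal maps. The result is also a consequence of the orientation-free formulas for the energy found in \cite{W2}. These are obtained from an additivity property for regular curves, a computation for linear driving functions, and several approximation steps; see \cite{W3} for a recent account. A third proof, due to Sung \cite{Sung}, reverses piecewise geodesic energy minimizers one arc at a time. It relies on a commutation relation and on the compactness of families of chords with bounded energy. The proof below uses no probability, no quasiconformal maps, no approximation of $\g$ by other curves, and no regularity theory for curves of finite energy.

Let us describe it. To a chord we attach a harmonic function $\theta$ on $\HH\setminus\g$, its \emph{winding function}, and a norm $\norm{\cdot}_\g$ on functions on $\HH\setminus\g$. Hats will indicate the objects attached to $\hat\g$. The proof consists of the three relations
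\begin{equation}\label{chain}
2I(\hat\g)\;\le\;\norm{\hat\theta}_{\hat\g}^2\;=\;\norm{\hat\theta\circ\iota}_\g^2\;\le\;2I(\g).
\end{equation}
The middle one holds because the norm is determined by the Green's function of $\HH\setminus\g$. The first comes from reading the driving function off a Fourier coefficient. For the last, we write $\hat\theta\circ\iota$ in terms of the flow of $\g$ itself. This changes $\dot W$ by an explicit drift, and $\dot W^2$ by a total derivative whose integral is nonpositive.

Several of the ingredients are borrowed. The joint use of the winding function and Hadamard's formula along a Loewner flow underlies the couplings of SLE with the Gaussian free field \cite{SS,Dub,IG1,IK}. The link between winding and Loewner energy is due to Wang \cite{W2} and to Viklund and Wang \cite{VW1}. The closest earlier work is \cite{VW2}, where Viklund and Wang, building on \cite{HN}, turn Hadamard's formula into an isometry and use it to prove that the Loewner--Kufarev energy of a foliation is reversible. Their winding function is invariant under inversion, whereas that of a chord is not. The drift that accounts for the difference is that of SLE$_\kappa(\rho)$ with two force points of weight $-4$, and our identity \eqref{qidentity} is of the same type as the integrated formulas for $\rho$-Loewner energies \cite{Krusell}; see also \cite{SW,CHW}. The contribution of the present paper is the direct argument \eqref{chain}. No result of the papers cited in this paragraph is assumed.

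\medskip
Section~\ref{sec2} introduces the winding function and computes the Green's function from the flow. Section~\ref{sec3} proves \eqref{chain}. Section~\ref{sec4} records two by-products. Classical results quoted without proof carry letters.

\section{Loewner chains and the two sides of a chord}\label{sec2}

Throughout this section, $\g$ is an arbitrary chord.

\subsection{The Loewner flow}

Let $H_t=\HH\setminus\g[0,t]$ and $f_t=g_t-W_t$. We use the following standard facts.

\begin{theorem}[Loewner's equation, see {\cite[Sections 3.4 and 4.1]{Lawler}}]
The function $W$ is continuous and $W_0=0$. The map $f_t:H_t\to\HH$ tends to $0$ at $\g_t$, and extends analytically across $\RR\setminus\{0\}$, where it is real and has the sign of its variable. For $z\in H_t\cup(\RR\setminus\{0\})$,
\[
f_t(z)=z-W_t+\int_0^t\frac{2\dd s}{f_s(z)}.
\]
For each $t<T$, the difference $f_s(z)-z$ is bounded uniformly in $s\le t$ and $z\in H_s$.
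\end{theorem}

\begin{theorem}[Koebe, see {\cite[Chapter 1]{Pom}}]\label{koebe}
If $N$ is univalent in $\{|\zeta|<L\}$ with $N(0)=0$ and $N'(0)=1$, then its image contains $\{|\zeta|<L/4\}$, and $|N(\zeta)-\zeta|\le C|\zeta|^2/L$ for $|\zeta|\le L/2$, where $C$ is universal.
\end{theorem}

Arguments of points of $\HH$ are taken in $(0,\pi)$. The conformal maps below have positive derivative on the real part of the boundary of their domain, and the argument of the derivative always means the continuous branch that vanishes there.

The term $W_t$ disappears from Loewner's equation when we take differences, derivatives in $z$, or imaginary parts. So, with no assumption on $W$,
\begin{gather}
\partial_t\log\big(f_t(z)-f_t(w)\big)=-\frac{2}{f_t(z)f_t(w)}\qquad(z\neq w),\label{diff}\\
\log f_t'(z)=-\int_0^t\frac{2\dd s}{f_s(z)^2},\qquad
\log\frac{\Im z}{\Im f_t(z)}=\int_0^t\frac{2\dd s}{|f_s(z)|^2}.\label{deriv}
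\end{gather}
Formula \eqref{diff} remains true with $f_t(w)$ replaced by its complex conjugate. We define the Poisson kernel at the tip and the Green's function of $\HH$ by
\[
P_t(z):=-\Im\frac1{f_t(z)},\qquad G(z,w):=\log\left|\frac{z-\bar w}{z-w}\right|.
\]
Taking real parts in \eqref{diff} and in its conjugated version gives \emph{Hadamard's formula} $\partial_tG(f_t(z),f_t(w))=-4P_t(z)P_t(w)$. Together with \eqref{deriv}, this yields, for $z\neq w$ in $H_t$,
\begin{align}
4\int_0^tP_s(z)P_s(w)\dd s&=G(z,w)-G(f_t(z),f_t(w)),\label{had}\\
4\int_0^tP_s(z)^2\dd s&=\log\frac{|f_t'(z)|\Im z}{\Im f_t(z)}.\label{haddiag}
\end{align}

\subsection{The winding function}

The chord cuts $\HH$ into two sides $H^+$ and $H^-$, which are Jordan domains on the sphere adjacent to $\RR_+$ and $\RR_-$ respectively. Let $\ph:\HH\setminus\g\to\HH$ map each side conformally onto $\HH$, fixing $0$ and $\infty$. By Carath\'eodory's theorem \cite[Theorem~2.6]{Pom}, each of these two maps extends to a homeomorphism of the closures. It sends $\RR_\pm$ to itself and $\g$ to the opposite half-line. Put $\chi=0$ on $H^+$ and $\chi=\pi$ on $H^-$. The \emph{winding function} of $\g$ and its version at time $t$ are
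\begin{align*}
\theta(z)&:=\arg\ph'(z)+\chi(z)-\arg z, &&z\in\HH\setminus\g,\\
\theta_t(z)&:=\arg f_t'(z)+\arg f_t(z)-\arg z, &&z\in H_t.
\end{align*}
On each side $\ph$ is unique up to a positive factor, so $\theta$ depends only on $\g$.

The next lemma compares $f_t$ with $\ph$. We state it on $H^+$. Its mirror image holds on $H^-$.

\begin{lem}\label{reflect}
For $0<t<T$, let $F_t=f_t\circ(\ph|_{H^+})^{-1}$, and let $-L_t$ be the image of $\g_t$ under $\ph|_{H^+}$. Then $F_t$ extends by reflection to a univalent function on $\CC\setminus(-\infty,-L_t]$, which maps $(-L_t,\infty)$ increasingly onto $(0,\infty)$. As $t\to T$, locally uniformly in $\zeta\in\CC$,
\[
N_t(\zeta):=\frac{F_t(\zeta)-F_t(0)}{F_t'(0)}\to\zeta
\qquad\text{and}\qquad \frac{F_t(\zeta)}{F_t(0)}\to1 .
\]
\end{lem}

\begin{proof}
The map $F_t:\HH\to\HH$ is injective. When $\zeta$ tends to a point of $(-L_t,\infty)$, its preimage in $H^+$ tends to a finite boundary point of $H_t$, so $\Im F_t(\zeta)\to0$. Schwarz reflection gives the extension. It preserves each open half-plane, hence $F_t'>0$ on $(-L_t,\infty)$, and it is univalent. Its limits at the ends of this interval are $0$ and $\infty$. In particular $F_t$ omits $0$.

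Now $L_t\to\infty$ as $t\to T$. Theorem~\ref{koebe} gives $N_t(\zeta)\to\zeta$, and also $F_t(0)/F_t'(0)\ge L_t/4$, from which the second limit follows.
\end{proof}

On each side we have
\begin{equation}\label{thetadiff}
\theta_t-\theta=(\arg F_t'+\arg F_t)\circ\ph-\chi .
\end{equation}
Indeed, $\arg f_t'$ and $\arg \ph'+(\arg F_t')\circ\ph$ are continuous branches of the same argument, and both vanish on $\RR_\pm$.

\begin{cor}\label{limits}
Let $z\in H^\pm$ and $x\in\RR\setminus\{0\}$. As $t\to T$, we have $\arg f_t(z)\to\chi(z)$, $\theta_t(z)\to\theta(z)$, and
\[
\arg\big(f_t(z)-f_t(x)\big)\to
\begin{cases}\arg\big(\ph(z)-\ph(x)\big)&\text{if }x\in\RR_\pm,\\ \chi(z)&\text{if }x\in\RR_\mp.\end{cases}
\]
\end{cor}

\begin{proof}
The first limit follows from $F_t/F_t(0)\to1$. The second then follows from \eqref{thetadiff}, since $\arg F_t'=\arg N_t'\to0$. If $x\in\RR_\pm$, then $f_t(z)-f_t(x)$ is a positive multiple of $N_t(\ph(z))-N_t(\ph(x))$. If $x\in\RR_\mp$, its argument lies between $\arg f_t(z)$ and $\chi(z)$.
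\end{proof}

\subsection{The Green's function of the complement}

For $z\in\HH\setminus\g$, let $P(z)$ denote the function $t\mapsto P_t(z)$ on $(0,T)$. We write $\ip\cdot\cdot$ and $\norm\cdot$ for the inner product and the norm of the real space $L^2(0,T)$.

\begin{lem}\label{gram}
For $z\in\HH\setminus\g$, we have $P(z)\in L^2(0,T)$ and
\begin{equation}\label{gramdiag}
4\norm{P(z)}^2=\log\frac{|\ph'(z)|\Im z}{\Im\ph(z)} .
\end{equation}
For $z\ne w$, the quantity $4\ip{P(z)}{P(w)}$ equals $G(z,w)-G(\ph(z),\ph(w))$ if $z$ and $w$ are on the same side of $\g$, and $G(z,w)$ otherwise.
\end{lem}

\begin{proof}
Let $t\to T$ in \eqref{had} and \eqref{haddiag}. On a given side, replacing $f_t$ by $N_t\circ\ph$ does not change their right-hand sides, since the two maps differ by an increasing real affine map. As $N_t\circ\ph\to\ph$ locally uniformly, only the case $z\in H^+$, $w\in H^-$ remains. There $p=f_t(z)$ and $p'=f_t(w)$ have arguments tending to $0$ and $\pi$. So eventually $|p-p'|^2\ge|p||p'|$, and
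\[
G(p,p')=\frac12\log\Big(1+\frac{4\Im p\,\Im p'}{|p-p'|^2}\Big)\le2\sin(\arg p)\sin(\arg p')\to0.\qedhere
\]
\end{proof}

\section{Reversibility via Hadamard's formula}\label{sec3}

\subsection{A norm that does not depend on the orientation}

For the reversed chord we can take $\hat\ph=\iota\circ\ph\circ\iota$, so that $\hat\ph'(\iota z)=z^2\ph'(z)/\ph(z)^2$. The map $\iota$ exchanges right and left, and $\arg\iota z=\pi-\arg z$. Therefore
\begin{equation}\label{hattheta}
\hat\theta(\iota z)=\theta(z)+4\arg z-2\arg\ph(z)-2\chi(z).
\end{equation}
The expressions in Lemma~\ref{gram} are unchanged by $\iota$, that is,
\begin{equation}\label{samegram}
\ip{\hat P(\iota z)}{\hat P(\iota w)}=\ip{P(z)}{P(w)}\qquad\text{for all }z,w\in\HH\setminus\g.
\end{equation}

For a function $u:\HH\setminus\g\to\RR$, let $\norm u_\g$ be the least $R\ge0$ such that
\begin{equation}\label{normdef}
\Big|\sum_jc_ju(z_j)\Big|\le R\,\Big\lVert\sum_jc_jP(z_j)\Big\rVert
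\end{equation}
for all finite families of $c_j\in\RR$ and $z_j\in\HH\setminus\g$, and $\norm u_\g=\infty$ if there is no such $R$. This is the usual norm associated with a reproducing kernel \cite{Aron}. We need three properties.

\begin{lem}\label{normlem}
\begin{enumerate}[\upshape(i)]
\item For $R<\infty$, we have $\norm u_\g\le R$ if and only if $u=\ip b{P(\cdot)}$ for some $b\in L^2(0,T)$ with $\norm b\le R$.
\item The set of $u$ with $\norm u_\g\le R$ is closed under pointwise limits.
\item For every $u:\HH\setminus\hat\g\to\RR$, we have $\norm u_{\hat\g}=\norm{u\circ\iota}_\g$.
\end{enumerate}
\end{lem}

\begin{proof}
Inequality \eqref{normdef} says that $P(z)\mapsto u(z)$ defines a linear functional of norm at most $R$ on the span of the $P(z)$. So (i) follows from the Riesz representation theorem and the Cauchy--Schwarz inequality. Property (ii) is immediate from \eqref{normdef}, and (iii) follows from \eqref{samegram}.
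\end{proof}

\subsection{Recovering the driving function}

\begin{prop}\label{lower}
Let $\g$ be any chord. If $\theta=\ip b{P(\cdot)}$ on $\HH\setminus\g$ for some $b\in L^2(0,T)$, then $W_t=\int_0^tb_s\dd s$ for all $t<T$. Consequently, $2I(\g)\le\norm\theta_\g^2$.
\end{prop}

\begin{proof}
Fix $t\in(0,T)$, and define a harmonic function $h$ on $\HH$ by
\[
h(w):=\theta_t(z)-\int_0^tb_sP_s(z)\dd s,\qquad w=f_t(z),\quad z\in H_t .
\]

We first show that $h(w)\to0$ as $w\to x\in\RR\setminus\{0\}$. By symmetry, assume $x>0$. By Lemma~\ref{reflect}, $x=F_t(\xi)$ for some $\xi>-L_t$. For $w\in\HH$ near $x$ we then have $w=F_t(\zeta)$ with $\zeta\in\HH$ near $\xi$, so that $z\in H^+$ and $\zeta=\ph(z)$. The hypothesis and \eqref{thetadiff} give
\[
h(w)=\arg F_t'(\zeta)+\arg F_t(\zeta)+\int_t^Tb_sP_s(z)\dd s .
\]
The first two terms tend to $0$ as $\zeta\to\xi$. So does the third by Cauchy--Schwarz, because subtracting \eqref{haddiag} from \eqref{gramdiag} gives
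\[
4\int_t^TP_s(z)^2\dd s=\log\frac{\Im F_t(\zeta)}{|F_t'(\zeta)|\Im\zeta}\to0 .
\]

By reflection, $h$ is thus harmonic in $\CC\setminus\{0\}$, with $h(\bar w)=-h(w)$. Its first Fourier coefficient has the form
\[
m(r):=\int_0^\pi h(re^{i\alpha})\sin\alpha\dd\alpha=Ar+\frac Br,\qquad r>0 .
\]
We examine $m$ at both ends.

At infinity, $f_t(z)=z-W_t+O(1/z)$ and $f_t'(z)=1+O(z^{-2})$. Hence $\theta_t(z)=-W_t\Im(1/z)+O(|z|^{-2})$. Also $P_s(z)=-\Im(1/z)+O(|z|^{-2})$ uniformly in $s\le t$. Since $w=z+O(1)$,
\[
h(re^{i\alpha})=\Big(W_t-\int_0^tb_s\dd s\Big)\frac{\sin\alpha}r+O(r^{-2}).
\]
It follows that $A=0$ and $B=\frac\pi2\big(W_t-\int_0^tb_s\dd s\big)$.

Near $0$, put $\Lambda=\log(\Im z/\Im w)$. By \eqref{deriv}, we have $|\arg f_t'(z)|\le\Lambda$ and $\int_0^tP_s(z)^2\dd s\le\Lambda$. Therefore
\[
|h(w)|\le\pi+\Lambda+\norm b\sqrt\Lambda .
\]
For $r=|w|\le1$ the point $z$ stays bounded, so $\Lambda\le \log\frac1{r\sin\alpha}+O(1)$. Thus $m(r)=O(\log(1/r))$ as $r\to0$, which forces $B=0$.

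This proves that $W_t=\int_0^tb_s\dd s$. The last assertion follows from Lemma~\ref{normlem}(i).
\end{proof}

\subsection{The reversed winding function along the forward flow}

\begin{prop}\label{upper}
For any chord $\g$, we have $\norm{\hat\theta\circ\iota}_\g^2\le2I(\g)$.
\end{prop}

\begin{proof}
We may assume that $I(\g)<\infty$. Then $\partial_tf_t=2/f_t-\dot W_t$ for almost every $t$, and \eqref{diff} and \eqref{deriv} give, for $x\in\RR\setminus\{0\}$,
\[
\partial_t\theta_t(z)=\dot W_tP_t(z),\qquad
\partial_t\arg\big(f_t(z)-f_t(x)\big)=\frac{2}{f_t(x)}P_t(z).
\]
Fix $\eps>0$, and set
\[
X_t=f_t(\eps)>0,\quad Y_t=f_t(-\eps)<0,\quad c_t=\frac1{X_t}+\frac1{Y_t},\quad b^\eps_t=\dot W_t-4c_t .
\]
Integrating in time, we obtain
\begin{align}
u_{t,\eps}(z)&:=\theta_t(z)-2\sum_{x=\pm\eps}\Big(\arg\big(f_t(z)-f_t(x)\big)-\arg(z-x)\Big)\notag\\
&\phantom{:}=\int_0^tb^\eps_sP_s(z)\dd s .\label{ute}
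\end{align}

To bound $b^\eps$, consider $q_t=4X_t|Y_t|/(X_t+|Y_t|)^2$. We have $q_0=1$ and $0<q_t\le1$. Since $\partial_t\log(X_t-Y_t)=-2/(X_tY_t)$ by \eqref{diff},
\[
\partial_t\log q_t=\frac2{X_t^2}+\frac2{Y_t^2}+\frac4{X_tY_t}-\dot W_tc_t=2c_t^2-\dot W_tc_t .
\]
In other words, $(b_t^\eps)^2=\dot W_t^2+8\,\partial_t\log q_t$, and hence
\begin{equation}\label{qidentity}
\int_0^t(b^\eps_s)^2\dd s=\int_0^t\dot W_s^2\dd s+8\log q_t\le2I(\g).
\end{equation}
By Lemma~\ref{normlem}(i), $\norm{u_{t,\eps}}_\g^2\le2I(\g)$.

Now let $t\to T$ and then $\eps\to0$. By Corollary~\ref{limits} and \eqref{hattheta}, for every $z\in\HH\setminus\g$,
\[
u_{t,\eps}(z)\to\theta(z)-2\big(\arg\ph(z)+\chi(z)\big)+4\arg z=\hat\theta(\iota z).
\]
The claim follows from Lemma~\ref{normlem}(ii).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\g$ be any chord. Proposition~\ref{lower} applied to $\hat\g$, Lemma~\ref{normlem}(iii) and Proposition~\ref{upper} are the three relations in \eqref{chain}. Thus $I(\hat\g)\le I(\g)$. The reversal of $\hat\g$ is $\g$, so the opposite inequality holds as well.
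\end{proof}

\section{Comments}\label{sec4}

We close with two consequences of the argument. Neither was used above.

\subsection{The energy as a norm}

Now that the two ends of \eqref{chain} are known to agree, we may exchange $\g$ and $\hat\g$ there and obtain the following.

\begin{cor}
For every chord, $I(\g)=\frac12\norm\theta_\g^2$ in $[0,\infty]$.
\end{cor}

This is a counterpart of the Dirichlet energy formula of \cite[Theorem~1.1]{W2}. The proof of reversibility stays short because it never needs to express $\norm\cdot_\g$ as an area integral, and so never integrates by parts along the curve.

\subsection{The driving function of the reversed chord}

It is pointed out in \cite{W1} that time-reversal redistributes the energy in a non-local way. Our proof splits this operation into the addition of a drift followed by a unitary map. Write $f_t(0^\pm)=\lim_{\eps\to0+}f_t(\pm\eps)$. These limits are nonzero for $t>0$, by Lemma~\ref{reflect}.

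\begin{prop}
For every chord, there is a unique unitary map $V$ from $L^2(0,T)$ onto $L^2(0,\hat T)$ such that $VP(z)=\hat P(\iota z)$ for all $z\in\HH\setminus\g$. If $I(\g)<\infty$, then the derivative of $\hat W$ is $Vb$, where
\[
b_t=\dot W_t-\frac4{f_t(0^+)}-\frac4{f_t(0^-)} .
\]
\end{prop}

\begin{proof}
Suppose that $a\in L^2(0,T)$ is orthogonal to every $P(z)$. The proof of Proposition~\ref{lower}, with $\theta$ and $\theta_t$ replaced by $0$, shows that $\int_0^ta_s\dd s=0$ for all $t$. So the $P(z)$ span a dense subspace, as do the $\hat P(\iota z)$, and \eqref{samegram} gives $V$.

Assume that $I(\g)<\infty$. By \eqref{qidentity}, the functions $b^\eps$ are bounded in $L^2(0,T)$. They converge almost everywhere to $b$ as $\eps\to0$, hence also weakly. Passing to the limit in \eqref{ute} gives $\hat\theta(\iota z)=\ip b{P(z)}=\ip{Vb}{\hat P(\iota z)}$. It remains to apply Proposition~\ref{lower} to $\hat\g$.
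\end{proof}

The operator $V$ depends on the whole chord, so this is not a closed formula for $\hat W$ in terms of $W$.

\end{document}
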